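\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tf}{\textsc{f}}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gp}{\varphi}
\newcommand{\gD}{\Delta}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}

\begin{document}

\title[Short proofs for the copolymer critical curve]{Copolymers at selective interfaces:\\
short proofs of the bounds on the critical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

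\begin{abstract}
We consider the disordered copolymer model in which the law of the excursion lengths decays with exponent $1+\ga$, $\ga>0$. We give short proofs of the lower and upper bounds on its critical curve due to Bodineau, Giacomin, Lacoin and Toninelli, in the stronger forms obtained since. For all charges with finite exponential moments we show that:
\begin{enumerate}
\item the critical curve is strictly below the annealed one, and its lower and upper slopes at the origin lie strictly between $1/(1+\ga)$ and $1$;
\item the slope equals $(2+\ga)/(2+2\ga)$ whenever $\ga\ge1$.
\end{enumerate}
Each bound is reduced to an inequality for one excursion. The upper bound is a first moment computation, performed after dividing the partition function by a power of an auxiliary one. The lower bound comes from a tail estimate valid throughout the delocalized phase.
\\ \\
2020 \textit{Mathematics Subject Classification: 60K35, 82B44, 60K37}
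\\ \\
\textit{Keywords: Copolymers, Critical Curve, Constrained Annealing, Rare Stretches}
\end{abstract}

\maketitle

\section{Introduction}

A copolymer is a chain whose monomers differ in their preference for one of two solvents. In the model of \cite{GHLO} the chain is a directed path, the solvents are separated by a line, and the preferences, called {\sl charges}, are random and frozen. The path can place many monomers in the right solvent by staying near the line, but it loses entropy in doing so. The outcome depends on a coupling $\gl$ and a bias $h$, and a critical curve $h_c(\gl)$ separates a localized phase from a delocalized one.

Two explicit curves enclose $h_c(\cdot)$. The upper one, of slope $1$ at the origin, comes from annealing \cite{BdH}. The lower one, of slope $1/(1+\ga)$, comes from a strategy in which the path aims at rare favorable stretches of charges \cite{BG,Monthus}. The two main theorems of Bodineau, Giacomin, Lacoin and Toninelli \cite[Theorems 2.9 and 2.10]{BGLT} improve on both curves. They were later strengthened by means of coarse-grained fractional moments \cite{BCPSZ,T} and of a quenched large deviation principle \cite{BdHO}.

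This note gives elementary proofs of both theorems. The only result we import is the existence of the free energy. General charges are treated from the start, and the value of $\ga$ matters only when we determine the sign of an explicit series.

The main simplification is in the upper bound. Fractional moment proofs split the partition function according to the regions that the path visits, change the law of the charges in each term, and then control the sum of the terms by renewal estimates. We put all the changes of measure into one random variable $Y$ of bounded mean, and we anneal $Z/Y^{\gep}$. The price of locating the visited regions can then be charged, path by path, to individual excursions. Since the excursions are independent, no renewal estimate is left to prove.

\section{The model and the results}

\subsection{The copolymer model}

Let $K(\cdot)$ be a probability on $\N=\{1,2,\ldots\}$ with
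\begin{equation}\label{eq:K}
K(n)\stackrel{n\to\infty}\sim \frac{C_K}{n^{1+\ga}},\qquad \ga>0,\quad C_K>0 .
\end{equation}
Under $\bP$, $\tau=\{\tau_j\}_{j\ge0}$ is a renewal process with $\tau_0=0$ and IID increments $\eta_j=\tau_j-\tau_{j-1}$ of law $K(\cdot)$. The integer intervals $E_j=(\tau_{j-1},\tau_j]$ are the {\sl excursions}. Each is declared positive or negative by an independent fair coin, and its sites, or {\sl monomers}, inherit its sign. We set $\gD_n=1$ if $n$ is negative and $\gD_n=0$ otherwise.

The charges $\go_1,\go_2,\ldots$ are IID under $\bbP$, with mean $0$ and variance $1$, and
\[
\gL(t):=\log\bbE\, e^{-t\go_1}<\infty\qquad\text{for all }t\in\R .
\]
Thus $\gL$ is strictly convex, positive away from $0$, and $\gL(t)\sim t^2/2$ as $t\to0$. We write $\go(A):=\sum_{n\in A}\go_n$. For $\gl>0$ and $h\ge0$ the partition function is
\begin{equation}\label{eq:Z}
Z_N:=\bE\Big[\exp\Big(-2\gl\sum_{n=1}^N(\go_n+h)\gD_n\Big);\,N\in\tau\Big].
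\end{equation}

\subsection{The free energy and the critical curve}

We use the following standard fact \cite[Ch.~4]{Book}: the limits
\begin{equation}\label{eq:fe}
\tf(\gl,h):=\lim_{N\to\infty}\frac1N\,\bbE\log Z_N=\lim_{N\to\infty}\frac1N\log Z_N\qquad\bbP\text{-a.s.}
\end{equation}
exist and agree, and they do not change if the constraint $N\in\tau$ is dropped. The free energy $\tf$ is non-increasing in $h$, and it is non-negative because $Z_N\ge K(N)/2$. The critical curve is $h_c(\gl):=\inf\{h\ge0:\tf(\gl,h)=0\}$. Set
\[
\theta:=\frac1{1+\ga},\qquad h^{(m)}(\gl):=\frac{\gL(2m\gl)}{2m\gl}\quad(m>0).
\]
The function $h^{(m)}(\cdot)$ is strictly increasing, and $h^{(m)}(\gl)\sim m\gl$ as $\gl\searrow0$. The two classical bounds mentioned above are $h^{(\theta)}\le h_c\le h^{(1)}$. We shall not use them.

\subsection{The results}

\begin{theorem}\label{th:lb}
For every $\ga>0$ we have $\liminf_{\gl\searrow0}h_c(\gl)/\gl>1/(1+\ga)$. If $\ga\ge1$, then
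\[
\liminf_{\gl\searrow0}\frac{h_c(\gl)}{\gl}\ \ge\ \frac{2+\ga}{2(1+\ga)} .
\]
\end{theorem}

\begin{theorem}\label{th:ub}
For every $\ga>0$ and $\gl_0>0$ there is $\rho\in(0,1)$ such that
\[
h_c(\gl)\le h^{(1)}(\rho\gl)\qquad\text{for all }\gl\in(0,\gl_0].
\]
\end{theorem}

These statements contain those of \cite{BGLT}. Theorem 2.9 there gives the first claim of Theorem~\ref{th:lb} for $\ga\ge0.801$, and the lower bound $\max(\sqrt\theta,1/2)$ for $\ga\ge1$. Our bound is $(1+\theta)/2\ge\max(\sqrt\theta,1/2)$. Theorem 2.10 there makes three claims:
\begin{enumerate}
\item if $\ga>1$, then $\limsup_{\gl\searrow0}h_c(\gl)/\gl<1$;
\item if $\ga\le1$, then $h_c(\gl)\le h^{(1)}\big(\gl(1-c/|\log c\gl^2|)\big)$ for some $c>0$ and all $\gl\in(0,1]$;
\item $h_c(\gl)<h^{(1)}(\gl)$ for all $\ga>0$ and $\gl>0$.
\end{enumerate}
Theorem~\ref{th:ub} gives (1) and (3) at once, for every $\ga$. For (2), take $\gl_0=1$ and $c\in(0,1)$ with $c/|\log c|\le1-\rho$, so that $1-c/|\log c\gl^2|\ge\rho$ for $\gl\le1$.

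A second choice of parameters in the proof of Theorem~\ref{th:ub} yields the following complement.

\begin{theorem}\label{th:slope}
If $\ga\ge1$, then $\lim_{\gl\searrow0}h_c(\gl)/\gl=(2+\ga)/(2(1+\ga))$.
\end{theorem}

\subsection{Earlier proofs and borrowed ideas}

The contribution of this note lies in the proofs. Theorem~\ref{th:lb} is due to Bolthausen, den Hollander and Opoku \cite{BdHO}. Theorem~\ref{th:ub} amounts to (3) together with Toninelli's extension of (1) to all $\ga>0$ \cite{T}. Theorem~\ref{th:slope} is due to Berger, Caravenna, Poisat, Sun and Zygouras \cite{BCPSZ} for $\ga>1$. We have not found its case $\ga=1$, where the excursions have infinite mean, in the literature.

{\sl Lower bounds.} The series in Proposition~\ref{th:loc} is the one behind the bounds of \cite{BdHO}, where it is reached through the quenched large deviation principle. We derive the criterion from the rare-stretch argument of \cite{BG}, keeping the whole partition function on each stretch as in \cite{BGLT,GT}. For $\ga>1$ there is a short proof in \cite{BCPSZ}, which relies on a smoothing inequality with sharp constant.

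{\sl Upper bounds.} The proof in \cite{BGLT} adapts the fractional moment method of \cite{DGLT}. It treats $\ga>1$, $\ga<1$ and $\ga=1$ separately, and uses asymptotics of $\bP(n\in\tau)$, a stable limit theorem and estimates for the conditioned renewal. The proof in \cite{T} adds a coarse-graining expansion to these estimates, and \cite{BCPSZ} refines the coarse graining when the mean is finite. A more direct proof of (3) is given in \cite{CGT}.

From \cite{T} we take the idea of tilting the charges only in blocks selected by the path, and from \cite{BCPSZ} that of optimizing the tilt in Theorem~\ref{th:slope}. Adding a path-independent function of $\go$ to the energy before annealing goes back to Morita \cite{Morita}. Sums of local functions cannot improve the annealed critical curve \cite{CG}, but our function $-\gep\log Y$ is not of that form. A penalization of the charges that leads to a defective excursion law is used in \cite{BGL} for $\ga=0$. Averaging likelihood ratios, as we do to define $Y$, is the method of mixtures of sequential statistics \cite{Robbins}.

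\subsection{The sign of a series}

All three proofs end with the same routine estimate. Call $f:[0,\infty)\to\R$ {\sl admissible} if it is continuous, $f(0)=0$, $f'(0)$ exists, and $f(x)=O(x^a)$ as $x\to\infty$ for some $a\in[0,\ga)$. Set
\[
L(f):=\int_0^\infty \frac{f(x)}{x^{1+\ga}}\dd x\quad\text{if }\ga<1,\qquad\qquad L(f):=f'(0)\quad\text{if }\ga\ge1 .
\]

\begin{lemma}\label{th:sign}
If $f$ is admissible and $L(f)\ne0$, then $S(t):=\sum_nK(n)f(tn)$ has the sign of $L(f)$ for all small $t>0$.
\end{lemma}

\begin{proof}
Let $\ga<1$. With $n=\lceil x/t\rceil$,
\[
t^{-\ga}S(t)=\int_0^\infty n^{1+\ga}K(n)\,\frac{f(tn)}{(tn)^{1+\ga}}\dd x .
\]
Since $|f(y)|\le C\min(y,y^a)$ and $tn\ge x$, the integrand is dominated by a multiple of $\min(x^{-\ga},x^{a-1-\ga})$. Hence $t^{-\ga}S(t)\to C_KL(f)$.

Let $\ga\ge1$ and, say, $f'(0)>0$. There are positive $c,C,x_0$ with $f(x)\ge cx$ for $x\le x_0$ and $f(x)\ge-Cx^a$ for $x>x_0$. So
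\[
S(t)\ge c\,t\sum_{n\le x_0/t}nK(n)-Ct^a\sum_{n>x_0/t}n^aK(n).
\]
The last term is $O(t^\ga)$. The first is of order $t$ if $\ga>1$ and of order $t\log(1/t)$ if $\ga=1$.
\end{proof}

\section{Rare stretches and lower bounds}

In this section we prove Theorem~\ref{th:lb}. Put
\[
\gp(y):=\frac{1+e^y}2,\qquad X_n:=-2\gl\sum_{i=1}^n(\go_i+h).
\]

\begin{proposition}\label{th:loc}
If $\sum_nK(n)\,\bbE\big[\gp(X_n)^\theta\big]>1$, then $\tf(\gl,h)>0$.
\end{proposition}

\begin{proof}
Truncating the series and using continuity in the exponent, we find $R\in\N$ and $\gamma\in(0,\theta)$ with $q:=\sum_{n\le R}K(n)\bbE[\gp(X_n)^\gamma]>1$. Average over the signs in \eqref{eq:Z} and apply Jensen's inequality to $\bE$:
\[
Z_N^\gamma\ge\bE\Big[\prod_{j:\,\tau_j\le N}\gp\big(-2\gl(\go(E_j)+h\eta_j)\big)^\gamma;\,N\in\tau\Big].
\]
Take the $\bbP$-expectation, sum over $N$, and keep the paths made of exactly $j$ excursions, each of length at most $R$. This gives
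\begin{equation}\label{eq:growth}
\sum_{N=1}^{jR}\bbE\big[Z_N^\gamma\big]\ge q^j\qquad\text{for every }j\in\N .
\end{equation}

Suppose that $\tf(\gl,h)=0$. By \eqref{eq:K} there are $c>0$ and $\ell_0$ with $K(n)/2\ge cn^{-1/\theta}$ for $n\ge\ell_0$. We claim that
\begin{equation}\label{eq:tail}
\bbP(Z_\ell>z)\le2\ell\,(cz)^{-\theta}\qquad\text{for all }\ell\ge\ell_0,\ z>0 .
\end{equation}
As $\gamma<\theta$, integrating this tail gives $\bbE[Z_\ell^\gamma]=O(\ell)$, which contradicts \eqref{eq:growth}.

To prove \eqref{eq:tail}, assume $p:=\bbP(Z_\ell>z)>0$. Call $i\in\N$ {\sl good} if $Z_\ell$, computed with the charges in $((2i-1)\ell,2i\ell]$, exceeds $z$. These events are independent, so the good indices $i_1<i_2<\cdots$ satisfy $i_j/j\to1/p$ a.s. Put $i_0=0$ and keep the paths for which each interval $(2i_{r-1}\ell,(2i_r-1)\ell]$, $r\le j$, is a positive excursion. These intervals have length between $\ell$ and $2\ell(i_r-i_{r-1})$. By the inequality between arithmetic and geometric means,
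\[
Z_{2\ell i_j}\ \ge\ \prod_{r=1}^j cz\,\big(2\ell(i_r-i_{r-1})\big)^{-1/\theta}\ \ge\ \Big(cz\,(2\ell i_j/j)^{-1/\theta}\Big)^j .
\]
By \eqref{eq:fe}, the $j$-th root of the left-hand side tends to $1$ a.s. Hence $cz(2\ell/p)^{-1/\theta}\le1$, which is \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lb}]
Let $\gl\le1$, $d\in(0,1)$ and $h=h^{(\theta)}(\gl)+d\gl$. Below, $C$ denotes constants independent of $\gl$, $d$ and $n$. Write $x=\gl^2n$. Then
\begin{equation}\label{eq:expX}
\bbE\, e^{\theta X_n}=e^{-2\theta dx}.
\end{equation}
By concavity of $t\mapsto t^\theta$, the function
\[
D(y):=\gp(y)^\theta-\frac{1+e^{\theta y}}2
\]
is non-negative. Moreover $D(0)=D'(0)=0$ and $D''(0)=\theta(1-\theta)/4$. Taylor's formula for $|y|\le1$ and non-negativity for $|y|>1$ give
\[
D(y)\ge\tfrac18\theta(1-\theta)y^2-C|y|^3\qquad\text{for all }y\in\R .
\]
We have $\bbE X_n^2\ge4x$. Since $h\le C\gl$ and $\bbE[(\go_1+\dots+\go_n)^4]\le Cn^2$, we also have $\bbE|X_n|^3\le Cx^{3/2}$ for $x\le1$. So there is a constant $C_1\ge1$ such that, for all $n$,
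\begin{equation}\label{eq:fd}
\bbE\big[\gp(X_n)^\theta\big]-1\ \ge\ f_d(x):=\Big(\tfrac12\theta(1-\theta)x-C_1x^{3/2}\Big)_+-\tfrac12\big(1-e^{-2\theta dx}\big).
\end{equation}
For $x>1$ the positive part vanishes, and \eqref{eq:fd} uses only \eqref{eq:expX} and $D\ge0$.

The function $f_d$ is admissible. If $L(f_d)>0$, then Lemma~\ref{th:sign} and Proposition~\ref{th:loc} give $\tf(\gl,h)>0$ for all small $\gl$, so $\liminf_{\gl\searrow0}h_c(\gl)/\gl\ge\theta+d$. For $\ga<1$ this happens when $d$ is small, because $L(f_d)\to L(f_0)>0$ as $d\searrow0$ by dominated convergence. For $\ga\ge1$ we have $L(f_d)=\theta\big(\frac{1-\theta}2-d\big)$, so every $d<(1-\theta)/2$ works. The resulting bound is $(1+\theta)/2=(2+\ga)/(2(1+\ga))$.
\end{proof}

\section{Penalized annealing and upper bounds}

\subsection{A criterion for delocalization}

In the next statement $k$ is a block length, $\gd$ is a tilt of the charges, $\gep$ is the strength of the penalty, and $\sigma$ sets the cost of a gap between blocks.

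\begin{proposition}\label{th:deloc}
Let $k\in\N$, $\gep,\gd>0$, $\sigma>1$ and $\kappa:=\log\big(2\sum_{g\ge1}g^{-\sigma}\big)$. Let $u,v$ satisfy
\begin{align}
u&\ \ge\ k\gL(-\gep\gd)+\gep\big(k\gL(\gd)+\kappa\big),\label{eq:u}\\
v&\ \ge\ k\big(\gL(2\gl-\gep\gd)-2\gl h\big)+\gep\big(k\gL(\gd)+\kappa\big),\label{eq:v}
\end{align}
and set
\begin{equation}\label{eq:f}
f(x):=(1+x)^{\gep\sigma}e^{u\min(x,2)}+e^{vx}-2 .
\end{equation}
If $\sum_nK(n)f(n/k)\le0$, then $\tf(\gl,h)=0$.
\end{proposition}

\begin{proof}
Let $N$ be a large multiple of $k$, and cut $(0,N]$ into blocks $((i-1)k,ik]$.

\smallskip
{\sl Step 1: the penalty.} For a set $I=\{i_1<\dots<i_{|I|}\}\subset\{1,\ldots,N/k\}$, let $A_I$ be the union of the corresponding blocks. Let $G_I:=\prod_{r=1}^{|I|}(i_r-i_{r-1})$, where $i_0=0$. Define
\begin{equation}\label{eq:Y}
Y:=\sum_I G_I^{-\sigma}\exp\Big(-\gd\go(A_I)-\big(k\gL(\gd)+\kappa\big)|I|\Big).
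\end{equation}
The term $I=\emptyset$ shows that $Y\ge1$. The term indexed by $I$ has mean $G_I^{-\sigma}e^{-\kappa|I|}$, so the sets of size $j$ contribute at most $2^{-j}$ to $\bbE Y$. Hence $\bbE Y\le2$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\bbE\log Z_N=\gep\,\bbE\log Y+\bbE\log\big(Z_NY^{-\gep}\big)\le\gep\log2+\log\bbE\big[Z_NY^{-\gep}\big].
\end{equation}
It suffices to show that $\bbE[Z_NY^{-\gep}]\le1$.

\smallskip
{\sl Step 2: averaging over the charges.} Given a path with $N\in\tau$, let $I$ now index the blocks that contain a negative monomer. Keeping only this term of \eqref{eq:Y},
\[
Y^{-\gep}\le G_I^{\gep\sigma}\prod_{n\in A_I}\exp\Big(\gep\gd\go_n+\frac\gep k\big(k\gL(\gd)+\kappa\big)\Big).
\]
Insert this bound inside the expectation $\bE$ in \eqref{eq:Z}, and average over $\go$. By \eqref{eq:u}, each positive monomer in $A_I$ yields a factor at most $e^{u/k}$. By \eqref{eq:v}, each negative monomer yields at most $e^{v/k}$. The monomers outside $A_I$ are positive and yield $1$. Therefore
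\begin{equation}\label{eq:ann}
\bbE\big[Z_NY^{-\gep}\big]\le\bE\big[G_I^{\gep\sigma}\,e^{(uN_++vN_-)/k};\,N\in\tau\big],
\end{equation}
where $N_+$ and $N_-$ count the positive and the negative monomers in $A_I$.

\smallskip
{\sl Step 3: charging the cost to the excursions.} Let $J_+$ and $J_-$ index the positive and the negative excursions in $(0,N]$. For every path,
\begin{equation}\label{eq:geom}
N_-=\sum_{j\in J_-}\eta_j,\qquad N_+\le\sum_{j\in J_+}\min(\eta_j,2k),\qquad G_I\le\prod_{j\in J_+}\Big(1+\frac{\eta_j}k\Big).
\end{equation}
The first relation is clear. For the second, a positive excursion cannot contain a whole block of $A_I$, so it meets at most two of them. For the third, consider the gap $(ki_{r-1},k(i_r-1)]$. It has $k(i_r-i_{r-1}-1)$ monomers, all positive. Thus
\[
i_r-i_{r-1}\le1+\sum\frac{\eta_j}k\le\prod\Big(1+\frac{\eta_j}k\Big),
\]
where the sum and the product run over the excursions that meet this gap. Distinct gaps are separated by a negative monomer, so no excursion meets two of them. Multiplying over $r$ proves \eqref{eq:geom}.

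Since $u\ge0$, we may insert \eqref{eq:geom} into \eqref{eq:ann}. Averaging over the signs, we obtain
\[
\bbE\big[Z_NY^{-\gep}\big]\le\bE\Big[\prod_{j:\,\tau_j\le N}\Big(1+\tfrac12f(\eta_j/k)\Big);\,N\in\tau\Big].
\]
By assumption the positive function $n\mapsto K(n)\big(1+\frac12f(n/k)\big)$ has sum at most $1$. The right-hand side is the probability that a (possibly terminating) renewal with this inter-arrival law visits $N$. So it is at most $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:ub}}

We take $\sigma=2$, so that $\kappa=\log(\pi^2/3)<2$, and we aim at $u=4\gep$, $v=-1$. Then \eqref{eq:f} reads
\[
f(x)=(1+x)^{2\gep}e^{4\gep\min(x,2)}+e^{-x}-2 ,
\]
which is admissible for $\gep<\ga/2$. As $\gep\searrow0$, $L(f)$ tends to the value of $L$ at $x\mapsto e^{-x}-1$, which is negative (for $\ga<1$, use dominated convergence). Fix $\gep<\min(\ga,1)/2$ with $L(f)<0$. By Lemma~\ref{th:sign} there is $k_0\in\N$ such that $\sum_nK(n)f(n/k)\le0$ for all $k\ge k_0$.

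It remains to satisfy \eqref{eq:u} and \eqref{eq:v}. Choose $c_\pm>0$ with $c_-t^2\le\gL(t)\le c_+t^2$ for $|t|\le2\gl_0$. Given $b\in(0,1)$ and $\gl\le\gl_0$, set
\[
\gd=2b\gl,\qquad k=\Big\lfloor\frac1{c_+\gd^2}\Big\rfloor,\qquad\rho=1-\gep b,\qquad h=h^{(1)}(\rho\gl).
\]
If $b$ is small, then $k\ge k_0$ for all $\gl\le\gl_0$, and $1/2\le c_+k\gd^2\le1$. Hence
\[
k\gL(-\gep\gd)\le\gep,\qquad\gep\big(k\gL(\gd)+\kappa\big)\le3\gep ,
\]
and \eqref{eq:u} holds with $u=4\gep$. Next, $2\gl-\gep\gd=2\rho\gl$, $2\gl h=\gL(2\rho\gl)/\rho$ and $\rho\ge1/2$, so
\[
k\big(\gL(2\gl-\gep\gd)-2\gl h\big)=-\frac{\gep b}\rho\,k\gL(2\rho\gl)\le-\frac{\gep\rho\,c_-}b\,k\gd^2\le-\frac{\gep c_-}{4bc_+}.
\]
For $b$ small, independently of $\gl$, this is at most $-1-3\gep$. Then \eqref{eq:v} holds with $v=-1$. Proposition~\ref{th:deloc} gives $\tf(\gl,h^{(1)}(\rho\gl))=0$ for all $\gl\le\gl_0$.
\qed

\begin{rem}\rm
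The choice of $\gep$ depends only on $\ga$. For small $\gl_0$ one can take $c_-=1/4$ and $c_+=1$, and the requirement $k\ge k_0$ can be met by decreasing $\gl_0$ instead of $b$. So $\limsup_{\gl\searrow0}h_c(\gl)/\gl$ is bounded by a constant smaller than $1$ that depends only on $\ga$, as in \cite{T}.
\end{rem}

\subsection{Proof of Theorem~\ref{th:slope}}

By Theorem~\ref{th:lb} it is enough to show that $\tf(\gl,m\gl)=0$ for small $\gl$ whenever $m>(2+\ga)/(2+2\ga)$. Choose $\gep\in(0,\ga)$ with $m>(2+\gep)/(2+2\gep)$, and $\sigma\in(1,\ga/\gep)$. For $T>0$ set
\[
h=m\gl,\qquad\gd=\frac\gl{1+\gep},\qquad k=\lceil T/\gl^2\rceil .
\]
As $\gl\searrow0$, the right-hand sides of \eqref{eq:u} and \eqref{eq:v} tend to
\[
u_0=\frac{\gep}{2(1+\gep)}\,T+\gep\kappa,\qquad v_0=\Big(\frac{4+\gep}{2(1+\gep)}-2m\Big)T+\gep\kappa .
\]
The coefficient of $T$ in $u_0+v_0$ is $(2+\gep)/(1+\gep)-2m<0$. Fix $T$ so large that $u=u_0+1$ and $v=v_0+1$ satisfy $\gep\sigma+u+v<0$. Then \eqref{eq:u} and \eqref{eq:v} hold for small $\gl$. Since $v<0$ and $\gep\sigma<\ga$, the function \eqref{eq:f} is admissible, and $L(f)=\gep\sigma+u+v<0$. As $k\to\infty$ when $\gl\searrow0$, Lemma~\ref{th:sign} and Proposition~\ref{th:deloc} complete the proof.
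\qed

\end{document}
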